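\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\tTheta}{\widetilde{\Theta}}
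\newcommand{\hD}{\widehat{D}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ddiv}{\operatorname{div}}

\title[Stable surfaces with $p_g=1$ of minimal volume]{The moduli stack of stable surfaces with $p_g=1$ of minimal volume: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_c$ be the moduli stack of KSBA stable surface pairs with $p_g=1$ that have the least volume allowed by the boundary coefficient $c\in(0,1]$. Alexeev, Liu and Sch\"utt identified its reduced part with a weighted projective space of dimension $10$, and determined the stack itself for $c\le\frac7{13}$ and $c\ge\frac6{11}$. We give a short proof which treats all $c$ at once and also determines the stack for $\frac7{13}<c<\frac6{11}$. A monomial basis for the functions on the complement of the log canonical curve gives a monomorphism from $M_c$ to the weighted projective stack, and properness makes it an isomorphism.
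\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Stable surface pairs with fixed coefficients and volume have a projective moduli space \cite{Kol23}, but few of these spaces are known explicitly. Pairs of extremal volume are natural candidates. Liu \cite{Liu17} proved that the least volume of a normal stable pair with $p_g=1$ and boundary coefficients at least $c$ is
\begin{equation}\label{eq: v}
v(c)=
\begin{cases}
\frac1{42}c^2 & \text{if } 0<c\le\frac7{13},\\
-\frac{11}6c^2+2c-\frac7{13} & \text{if } \frac7{13}<c<\frac6{11},\\
\frac1{143} & \text{if } \frac6{11}\le c\le1,
\end{cases}
\end{equation}
and described the curve configuration that equality forces. Starting from this, Alexeev, Liu and Sch\"utt \cite{ALS} studied the moduli stack $M_c$ of the pairs of volume $v(c)$. We prove their main theorem in the following form.

\begin{thm}\label{thm: main}
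For every $0<c\le1$ there is an isomorphism of stacks
\[
M_c\cong\PP:=\PP(4,10,12,16,18,22,24,28,30,36,42).
\]
Hence $M_c$ is reduced and independent of $c$, and its coarse space is a rational variety of dimension $10$ with cyclic quotient singularities.
\end{thm}

This is \cite[Theorem~1.1]{ALS}, except that for $\frac7{13}<c<\frac6{11}$ only the reduced part of $M_c$ is determined there. By \cite[Theorem~5]{Bri81}, the identification in \cite[Corollary~1.2]{ALS} therefore extends to all $c$.

\begin{cor}
For every $0<c\le 1$, the coarse space of $M_c$ is the Baily--Borel compactification of the moduli space of $(U\oplus E_8)$-polarized K3 surfaces.
\end{cor}

The stack $\PP$ is $[(\A^{11}\setminus0)/\Gm]$, where $\A^{11}$ is the space of coefficients of
\begin{equation}\label{eq: F}
\begin{split}
F_t=z^2+y^3+x^7&+(t_4x^4+t_{10}x^3+t_{16}x^2+t_{22}x+t_{28})\,y\\
&+t_{12}x^5+t_{18}x^4+t_{24}x^3+t_{30}x^2+t_{36}x+t_{42}
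\end{split}
\end{equation}
and $t_k$ has weight $k$. The proof in \cite{ALS} handles the three intervals of \eqref{eq: v} separately. In each outer interval, a log canonical ring is found from an elliptic fibration and from tables of plurigenera computed with Blache's Riemann--Roch formula. The singularities of all the resulting hypersurfaces are then analysed. The middle interval is reached by a simultaneous partial resolution over reduced bases.

We work instead with the affine surface $X\setminus(D\cup E)$, where $cD$ is the boundary and $E$ is the effective canonical divisor. This surface does not change with $c$. There are three steps.
\begin{enumerate}
\item A degree computation on one rational curve gives functions $x,y,z$ whose monomials provide bases of all the spaces $H^0(X,aE+bD)$ simultaneously (Section~\ref{sec: ring}).
\item In a family, $x,y,z$ can be chosen to satisfy $F_t=0$, uniquely up to $\Gm$, and $t$ determines the family. This gives a monomorphism $M_c\to\PP$.
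\item The monomorphism is a closed immersion because $M_c$ is proper. It is an isomorphism because the general $F_t$ defines a K3 surface.
\end{enumerate}
No Riemann--Roch formula, elliptic fibration or simultaneous resolution is needed, and the singular members of the family $(F_t=0)$, $t\neq0$, are never examined. Besides standard surface theory, the inputs are Liu's theorem and the properness of KSBA moduli. Both are quoted in \cite{ALS} to set up the problem.

Several ingredients come from earlier work. The family \eqref{eq: F}, and the study of its members through the curve at infinity, go back to Pinkham \cite{Pin77}, Brieskorn \cite{Bri81} and Looijenga \cite{Loo84}; see \cite{Ale25} for higher-dimensional analogues. The normality argument in Lemma~\ref{lem: models} is that of \cite[Lemma~3.5]{ALS}. Lifting generators by Fujino's vanishing theorem and then completing powers is also done in \cite[Section~4]{ALS}, and follows the pattern of Weierstrass equations over a base \cite{Del75}. The absence of cancellation among monomials in step (i) is the usual mechanism of Khovanskii bases \cite{KaM19}.

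\medskip
\noindent{\bf Notation and Conventions.} All schemes are of finite type over $\CC$, and fibers are taken over closed points. Round-ups and round-downs of divisors are taken coefficientwise. We regard sections of $\sO_X(G)$ as rational functions $g$ with $\ddiv g+G\ge0$. The symbols $p_m,q_m,r_m$ denote polynomials in $x$ of degree at most $m$.

\section{Preliminaries}

\subsection{Stable pairs and their families}
A projective surface pair $(X,B)$ is \emph{stable} if it is connected and semi log canonical and $K_X+B$ is ample. The points of $M_c$ are the stable pairs $(X,B=cD)$ with $p_g(X)=h^0(K_X)=1$ and $(K_X+B)^2=v(c)$. Here $D$ is an effective $\ZZ$-divisor, which is zero if $c\ge\frac6{11}$.

\begin{defn}\label{defn: family}
A \emph{family in $M_c$} is a flat projective morphism $f\colon\sX\to S$ with a relative effective divisor $\sD$, such that the fibers of $(\sX,c\sD)$ are points of $M_c$, and $K_{\sX/S}$ and $\sD$ are relatively $\QQ$-Cartier. The last condition is meant in Koll\'ar's sense: the divisorial sheaves $\sO_\sX(aK_{\sX/S}+b\sD)$, $a,b\in\ZZ$, are flat over $S$ and commute with base change.
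\end{defn}

These are the families of \cite[Section~2.1]{ALS}. The base change condition is automatic over a reduced base \cite[2.79 and 4.33]{Kol23}. In general it is part of the stability notion of \cite[Section~6.4]{Kol23} invoked in \cite{ALS}, and it underlies the use of cohomology and base change there.

\begin{thm}[{\cite[Sections~6.2 and 6.4, Theorem~8.1]{Kol23}}]\label{thm: proper}
$M_c$ is a proper Deligne--Mumford stack.
\end{thm}

This is the general existence theorem for moduli of stable pairs, together with the local constancy of $p_g$ \cite[Theorem~2.62]{Kol23}. To apply \cite[Section~6.4]{Kol23} one may take $c$ irrational, since by Lemmas~\ref{lem: models}(i) and \ref{lem: X}(ii) the families depend only on the interval of \eqref{eq: v} containing $c$.

\subsection{Vanishing and base change}\label{sec: vanishing}
We use three standard facts.
\begin{itemize}
\item (Kawamata--Viehweg) If $N$ is a nef and big $\QQ$-divisor with simple normal crossing support on a smooth projective surface $Z$, then $H^1(Z,K_Z+\lceil N\rceil)=0$.
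\item (\cite[Theorem~1.7]{Fuj14}) If $(X,\Gamma)$ is projective and log canonical, and $N$ is a $\QQ$-Cartier $\ZZ$-divisor with $N-(K_X+\Gamma)$ ample, then $H^1(X,N)=0$.
\item (\cite[III.12.11]{Har77}) Let $f\colon\sX\to S$ be projective, and let $\sF$ be coherent and flat over $S$. If $f_*\sF\otimes\CC(s)\to H^0(\sX_s,\sF_s)$ is surjective, then it is bijective and $f_*\sF$ is free near $s$. Surjectivity holds if $H^1(\sX_s,\sF_s)=0$.
\end{itemize}

\section{Stable pairs of minimal volume}

In this section we recall Liu's theorem, written so that one formula covers the three intervals, and draw some immediate consequences.

\begin{nota}\label{nota: Z}
A \emph{$T_{2,3,7}$-surface} $(Z,T)$ is a smooth projective surface $Z$ with $H^1(\sO_Z)=0$ and a simple normal crossing divisor $T=\Theta_0+\dots+\Theta_9$ of $(-2)$-curves with dual graph
\[
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccccccccc}
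&&&&&&&&&&&&\Theta_9\\
&&&&&&&&&&&&|\\
\Theta_0&-&\Theta_1&-&\Theta_2&-&\Theta_3&-&\Theta_4&-&\Theta_5&-&\Theta_6&-&\Theta_7&-&\Theta_8
\end{array}
\]
such that some $\Delta\in|-K_Z|$, possibly zero, is disjoint from $T$. Put $A=H^0(Z\setminus T,\sO_Z)$.

Let $\tZ\to Z$ be the blow-up of $\Theta_5\cap\Theta_6$, with exceptional curve $\tE$ and strict transforms $\tTheta_i$ and $\tT$. The divisors
\[
\hE=\tE+\sum_{i=0}^5\tfrac{i+1}{13}\tTheta_i,\qquad
\hD=\tTheta_6+\tfrac23\tTheta_7+\tfrac13\tTheta_8+\tfrac12\tTheta_9
\]
are orthogonal to $\tTheta_i$ for $i\ne6$, and $\hE^2=-\frac7{13}$, $\hE\cdot\hD=1$, $\hD^2=-\frac{11}6$. It follows that
\[
P_c:=\min\{1,\tfrac{13}7c\}\,\hE+\min\{c,\tfrac6{11}\}\,\hD
\]
is nef, with support $\tE\cup\tT$ and $P_c^2=v(c)$. Moreover, $P_c\cdot\tE=0$ exactly when $c\le\frac7{13}$, and $P_c\cdot\tTheta_6=0$ exactly when $c\ge\frac6{11}$.

A \emph{$c$-model} of $(Z,T)$ is a normal stable pair $(X,B)$ with a birational morphism $\pi\colon\tZ\to X$ such that
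\[
\pi^*(K_X+B)\sim_\RR P_c\qquad\text{and}\qquad B=c\,\pi_*\tTheta_6.
\]
We write $E=\pi_*\tE$ and $D=\pi_*\tTheta_6$. Thus $E=0$ exactly when $c\le\frac7{13}$, and $D=0$ exactly when $c\ge\frac6{11}$.
\end{nota}

\begin{thm}[{\cite[Theorem~1.1 and Proposition~7.13]{Liu17}}]\label{thm: Liu}
Let $(X,B)$ be a normal stable surface pair with coefficients in $[c,1]$ and $p:=h^0(K_X+\lfloor B\rfloor)\ge1$. Then $(K_X+B)^2\ge v(c)$. If equality holds, then $p=p_g(X)=1$ and $(X,B)$ is a $c$-model of a $T_{2,3,7}$-surface.
\end{thm}

In Liu's formulation, recalled in \cite[Theorem~3.2]{ALS}, the surface $Z$ is K3 or rational, and the minimal resolution of $X$ is $Z$ for $c\le\frac7{13}$ and $\tZ$ otherwise. The divisor $\Delta$ is the semistable part of the boundary, and $P_c$ records the coefficients of the remaining part. For $p\ge2$, the bound in \cite[Theorem~1.1]{Liu17} is at least $\min\{c,\frac13\}$, which exceeds $v(c)$.

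\begin{lem}\label{lem: models}
\begin{enumerate}
\item Every point of $M_c$ is a $c$-model of a $T_{2,3,7}$-surface.
\item Every $T_{2,3,7}$-surface with $Z$ a K3 surface has a $c$-model lying in $M_c$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Theorem~\ref{thm: Liu} it suffices to show that $X$ is normal. If not, the conductor is nonzero on every component of the normalization. A nonzero section of $K_X$ gives a nonzero section of $K_{X'}+C'$ on some component $X'$ with conductor $C'$. The induced stable pair $(X',C'+B')$ has volume at most $v(c)$, so it is a $c$-model. But the boundary of a $c$-model has no coefficient equal to $1$.

(ii) We have $K_{\tZ}+c\tT\sim\tE+c\tT=P_c+N$ with $N\ge0$ and $P_c\cdot N=0$. As $P_c$ is nef and big, this is the Zariski decomposition. So the log canonical model of $(\tZ,c\tT)$ is a $c$-model. It has volume $v(c)$ and $p_g\ge1$, hence $p_g=1$ by Theorem~\ref{thm: Liu}.
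\end{proof}

\begin{lem}\label{lem: X}
Let $(X,cD)$ be a $c$-model of $(Z,T)$.
\begin{enumerate}
\item $K_X\sim E$, the divisors $D$ and $E$ are $\QQ$-Cartier, and $(X,D)$ is log canonical.
\item $(X,c'D)$ is a $c'$-model for every $c'$ in the same interval of \eqref{eq: v} as $c$.
\item $24E+13D$ is ample, and $X\setminus(D\cup E)=\Spec A$.
\item $H^1(X,aE+bD)=0$ for $(a,b)=(1,0),\,(11,6),\,(26,14),\,(39,21)$.
\end{enumerate}
\end{lem}

\begin{proof}
The morphism $\pi$ contracts precisely the curves orthogonal to $P_c$. In particular, a curve not contained in $\tE\cup\tT$ is contracted if and only if it is disjoint from $\tE\cup\tT$.

(i) We have $K_{\tZ}\sim\tE-\Delta$, and $\Delta$ is contracted. The contracted components of $\tE\cup\tT$ form chains of smooth rational curves, so $X$ has cyclic quotient singularities along $D\cup E$. If $D\ne0$, then $\tTheta_6$ meets each chain at most once, transversally and in an end component. Hence $(X,D)$ is plt along $D$.

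(ii) In the outer intervals, $K_X+c'D$ and $P_{c'}$ change by the same scalar as $c'$ varies. In the middle one, $\pi^*(E+c'D)=\hE+c'\hD=P_{c'}$ is nef, big and orthogonal to the same curves as $P_c$. So $E+c'D$ is ample by the Nakai--Moishezon criterion.

(iii) Since $\frac7{13}<\frac{13}{24}<\frac6{11}$, ampleness follows from (ii) in the middle interval. It is clear in the others, where $D$ or $E$ is zero. Thus $X\setminus(D\cup E)$ is affine. Its preimage under $\pi$ is $Z\setminus T$, so its ring of functions is $A$.

(iv) The group $H^1(X,K_X)$ is dual to $H^1(X,\sO_X)\subset H^1(\tZ,\sO_{\tZ})=0$. In the other three cases
\[
aE+bD\sim_\QQ K_X+\theta D+\tfrac{a-1}{24}(24E+13D),\qquad\theta=\tfrac{14}{24},\ \tfrac{11}{24},\ \tfrac{10}{24}
\]
respectively, and Fujino's vanishing theorem applies.
\end{proof}

\section{The affine coordinate ring}\label{sec: ring}

Fix a $T_{2,3,7}$-surface $(Z,T)$. For $g\in A$, let $\deg g$ be the order of the pole of $g$ along $\Theta_6$. Call a monomial $x^iy^jz^k$ \emph{standard} if $k\le1$.

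\begin{prop}\label{prop: basis}
There exist $x,y,z\in A$ of degrees $6,14,21$. Any such triple has the following properties.
\begin{enumerate}
\item The pole orders of $x,y,z$ along $\tE$ are $11,26,39$. Along each of $\tE$ and $\tTheta_6$, the pole order of a linear combination of standard monomials is the largest pole order of its terms.
\item The standard monomials form a basis of $A$.
\item $\deg(z^2+\beta y^3+\alpha x^7)<42$ for some $\alpha,\beta\in\CC^*$.
\end{enumerate}
\end{prop}

\begin{proof}
The divisor
\[
H=\sum_{i=0}^5\tfrac{i+1}7\Theta_i+\Theta_6+\tfrac23\Theta_7+\tfrac13\Theta_8+\tfrac12\Theta_9
\]
is orthogonal to $\Theta_i$ for $i\ne6$, and $H^2=H\cdot\Theta_6=\frac1{42}$. So it is nef and big. Let $0\neq g\in A$ have degree at most $n$. Then $\ddiv g+nH$ is effective away from the negative definite configuration $T-\Theta_6$, and is orthogonal to each of its components. By the negativity lemma it is effective. In particular $n\ge0$, and $g$ is a section of $\lfloor nH\rfloor$. Writing $A_n=\{g\in A\mid\deg g\le n\}$, we obtain an injection
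\begin{equation}\label{eq: gr}
A_n/A_{n-1}\hookrightarrow H^0\bigl(\Theta_6,\lfloor nH\rfloor|_{\Theta_6}\bigr).
\end{equation}
Write $n=6i+14j+21k+42d$ with $0\le i<7$, $0\le j<3$, $0\le k<2$ and $d\in\ZZ$. This is possible in exactly one way, and
\begin{equation}\label{eq: d}
\lfloor nH\rfloor\cdot\Theta_6=\tfrac n{42}-\tfrac i7-\tfrac j3-\tfrac k2=d.
\end{equation}

Let $n\in\{6,14,21\}$, so that $d=0$, and put $G=\Theta_6+\lceil(n-1)H\rceil$. Since $\lceil(n-1)(1-\frac1r)\rceil=\lfloor n(1-\frac1r)\rfloor$, the divisors $G$ and $\lfloor nH\rfloor$ agree near $\Theta_6$. Hence $K_Z+G$ is trivial on $\Theta_6\cong\PP^1$. By Kawamata--Viehweg vanishing, $H^1(K_Z+G-\Theta_6)=0$, so $K_Z+G\sim G-\Delta$ has a section that does not vanish on $\Theta_6$. This section is an element of $A$ of degree $n$, which proves existence.

Now let $x,y,z$ be any elements of degrees $6,14,21$. By \eqref{eq: gr} and \eqref{eq: d},
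\begin{equation}\label{eq: gen}
x,\ y,\ z\ \text{ generate }\ \sO_Z(\lfloor6H\rfloor),\ \sO_Z(\lfloor14H\rfloor),\ \sO_Z(\lfloor21H\rfloor)\ \text{ near }\Theta_6.
\end{equation}

(i) By \eqref{eq: gen}, the pole orders of $x,y,z$ along $\Theta_5$ are $5,12,18$, and those along $\tE$ are $11,26,39$. If $\xi,\eta$ are local equations of $\tE,\tTheta_6$ at their common point, then \eqref{eq: gen} also gives
\[
x^iy^jz^k=(\text{unit})\cdot\xi^{-a}\eta^{-b},\qquad(a,b)=i\,(11,6)+(2j+3k)\,(13,7).
\]
The pair $(a,b)$ determines $i$ and $2j+3k$, so it determines a standard monomial. Thus standard monomials with the same pole order along one of the two curves have leading coefficients of different orders at the common point. These cannot cancel.

(ii) By (i), the standard monomials of degree $n$ are linearly independent in $A_n/A_{n-1}$. In the notation of \eqref{eq: d}, they are the products of $x^iy^jz^k$ with the monomials of degree $d$ in $x^7$ and $y^3$. There are $h^0(\PP^1,\sO(d))$ of them, so by \eqref{eq: gr} they form a basis of $A_n/A_{n-1}$. As $A_{-1}=0$, the claim follows.

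(iii) The functions $x^7,y^3,z^2$ restrict to sections of $42H|_{\Theta_6}\cong\sO_{\PP^1}(1)$. By \eqref{eq: gen} their zeros are the three distinct points where $\Theta_5,\Theta_7,\Theta_9$ meet $\Theta_6$. So they satisfy a linear relation in which no coefficient is zero.
\end{proof}

For integers $a,b\ge0$, let $\Mon(a,b)$ be the set of standard monomials with
\[
11i+26j+39k\le a\qquad\text{and}\qquad6i+14j+21k\le b,
\]
where the first condition is omitted if $c\le\frac7{13}$ and the second if $c\ge\frac6{11}$. Lemma~\ref{lem: X}(iii) and Proposition~\ref{prop: basis} give the following.

\begin{cor}\label{cor: basis}
On a $c$-model $X$ of $(Z,T)$, the set $\Mon(a,b)$ is a basis of $H^0(X,aE+bD)$ for all $a,b\ge0$.\qed
\end{cor}

In the four cases below the two conditions select the same monomials. This is why the answer in Theorem~\ref{thm: main} does not depend on $c$.
\begin{equation}\label{eq: table}
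\begin{array}{c|l}
(a,b)&\Mon(a,b)\\ \hline
(11,6)&1,\ x\\
(26,14)&1,\ x,\ x^2,\ y\\
(39,21)&1,\ x,\ x^2,\ y,\ x^3,\ xy,\ z\\
(78,42)&x^{\le7},\ x^{\le4}y,\ x^{\le2}y^2,\ y^3,\ x^{\le3}z,\ x^{\le1}yz
\end{array}
\end{equation}

\section{The moduli stack \texorpdfstring{$M_c$}{Mc} for \texorpdfstring{$0<c\le1$}{all c}}

Let $f\colon(\sX,c\sD)\to S$ be a family in $M_c$, with $S$ not necessarily reduced. Its fibers are $c$-models by Lemma~\ref{lem: models}. By Lemma~\ref{lem: X}(iv), $f_*\sO_\sX(K_{\sX/S})$ is a line bundle whose formation commutes with base change. Its local generators cut out a relative divisor $\sE$, intrinsic to the family, which restricts to $E$ on each fiber. Locally over $S$ we have $\sE\sim K_{\sX/S}$, so the sheaves $\sO_\sX(a\sE+b\sD)$ are flat and commute with base change. Put
\[
\sA(a,b)=f_*\sO_\sX(a\sE+b\sD).
\]
Sections of these sheaves are functions on $\sX\setminus(\sD\cup\sE)$. By Lemma~\ref{lem: X}(iv) again, $\sA(11,6)$, $\sA(26,14)$ and $\sA(39,21)$ are locally free and commute with base change.

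\begin{defn}
A \emph{coordinate system} is a triple of sections $x,y,z$ of $\sA(11,6)$, $\sA(26,14)$, $\sA(39,21)$ such that $\Mon(39,21)$ is a basis of $\sA(39,21)$. It is \emph{normalized}, with \emph{parameter} $t\colon S\to\A^{11}$, if $F_t(x,y,z)=0$.
\end{defn}

\begin{lem}\label{lem: coordinates}
Coordinate systems exist Zariski locally on $S$. If $(x,y,z)$ is one, then $\Mon(a,b)$ is an $\sO_S$-basis of $\sA(a,b)$ for all $a,b\ge0$, and the coordinate systems are exactly the triples
\begin{equation}\label{eq: change}
x'=\lambda_1x+r_0,\qquad y'=\lambda_2y+r_2,\qquad z'=\lambda_3z+r_1y+r_3
\end{equation}
with coefficients in $\sO(S)$ and with $\lambda_1,\lambda_2,\lambda_3$ units.
\end{lem}

\begin{proof}
The last assertion follows from the one about bases. Indeed, by \eqref{eq: table} every triple of sections has the form \eqref{eq: change}. The transition matrix on $\Mon(39,21)$ is triangular, and it is invertible if and only if the $\lambda_i$ are units.

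By Corollary~\ref{cor: basis} this applies to a single fiber, and shows that its coordinate systems are exactly the triples of degrees $6,14,21$. Such a triple exists by Proposition~\ref{prop: basis}. It lifts to a neighborhood in $S$, and after shrinking the lift is a coordinate system by Nakayama's lemma.

Finally, for any coordinate system over $S$, the elements of $\Mon(a,b)$ are sections of $\sA(a,b)$. They restrict to a basis of $H^0(X,aE+bD)$ on every fiber $X$, by Corollary~\ref{cor: basis}. So the base change maps are surjective, and $\sA(a,b)$ is free on $\Mon(a,b)$ by Section~\ref{sec: vanishing}.
\end{proof}

\begin{prop}\label{prop: torsor}
The normalized coordinate systems form a $\Gm$-torsor over $S$ for the action $\lambda\cdot(x,y,z)=(\lambda^6x,\lambda^{14}y,\lambda^{21}z)$. The parameter is an equivariant map from this torsor to $\A^{11}\setminus0$.
\end{prop}

\begin{proof}
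Choose a coordinate system locally on $S$. Expanding $z^2$ in the basis $\Mon(78,42)$ gives a relation
\[
z^2+(p_1y+p_3)z+\beta y^3+q_2y^2+q_4y+\alpha x^7+q_6=0.
\]
By Proposition~\ref{prop: basis}(iii), $\alpha$ and $\beta$ vanish nowhere, so they are units. Complete the square in $z$, then the cube in $y$, and then translate $x$ to remove $x^6$. These changes have the form \eqref{eq: change}, and they preserve $\alpha$, $\beta$ and the shape of the relation. After them, $(\alpha\beta^2x,\ \alpha^2\beta^5y,\ \alpha^3\beta^7z)$ is normalized.

Let $(x,y,z)$ and $(x',y',z')$ be normalized, with parameters $t$ and $t'$, and related by \eqref{eq: change}. Then $F_{t'}(x',y',z')-\lambda_3^2F_t(x,y,z)$ is a combination of standard monomials which vanishes as a function. Hence it is the zero polynomial. Its terms divisible by $z$ give $r_1=r_3=0$. Those containing $y^2$ then give $r_2=0$, and the coefficient of $x^6$ gives $r_0=0$. The coefficients of $x^7$ and $y^3$ give $\lambda_1^7=\lambda_2^3=\lambda_3^2$. Therefore $(\lambda_1,\lambda_2,\lambda_3)=(\lambda^6,\lambda^{14},\lambda^{21})$ for a unique unit $\lambda$, namely $\lambda_3/(\lambda_1\lambda_2)$. The remaining coefficients give $t'_k=\lambda^kt_k$. In particular, the parameter is determined by the coordinates.

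The fiber over $s\in S$ contains $\Spec A=(F_{t(s)}=0)\subset\A^3$ as an open subset. The surface $z^2+y^3+x^7=0$ is not log canonical, since $\frac12+\frac13+\frac17<1$. Hence $t(s)\ne0$.
\end{proof}

Normalized coordinate systems pull back under base change. So Proposition~\ref{prop: torsor} defines a morphism of stacks
\[
\Phi\colon M_c\to[(\A^{11}\setminus0)/\Gm]=\PP.
\]

\begin{proof}[Proof of Theorem~\ref{thm: main}]
\emph{Step 1: $\Phi$ is a closed immersion.} Take a family over $S=\Spec R$ with normalized coordinates and parameter $t$. By Lemma~\ref{lem: coordinates}, $\sA(a,b)$ is the $R$-span of $\Mon(a,b)$ in $R[x,y,z]/(F_t)$, compatibly with products. For sufficiently divisible $m>0$, the flat sheaf $\sO_\sX(m(24\sE+13\sD))$ is invertible and ample on every fiber by Lemma~\ref{lem: X}, hence on $\sX$. Therefore
\[
\sX=\Proj\bigoplus_{n\ge0}\sA(24mn,13mn),
\]
and $\sD$ is defined by the ideal $\bigoplus_{n>0}\sA(24mn,13mn-1)$.

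Thus the family and its coordinates are recovered from $t$. More precisely, between two families with normalized coordinates and the same parameter there is exactly one isomorphism matching the coordinates. This says that $\Phi$ is fully faithful, that is, a monomorphism. Since $M_c$ is proper and $\PP$ is separated, $\Phi$ is proper. A proper monomorphism is a closed immersion \cite[18.12.6]{EGA}.

\smallskip
\emph{Step 2: the image of $\Phi$ is dense.} For general $t$ the affine surface $(F_t=0)$ is smooth, because the constant term $t_{42}$ varies freely. Let $Y$ be its closure in $\PP(1,6,14,21)$, with coordinates $w,x,y,z$. The curve $C=Y\cap(w=0)$ is given by $z^2+y^3+x^7=0$. Hence $Y$ is quasismooth, and $C$ is a line in $\PP(6,14,21)=\Proj\CC[x^7,y^3,z^2]$. As $42=1+6+14+21$, we have $K_Y\sim0$ and $H^1(\sO_Y)=0$ \cite[Sections~6 and 7]{IF00}.

The singular points of $Y$ are the three points of $C$ where $z$, $y$ or $x$ vanishes. In the orbifold coordinates $(w,z)$, $(w,y)$, $(w,x)$ they have types $\frac12(1,21)$, $\frac13(1,14)$, $\frac17(1,6)$. These are $A_1$, $A_2$, $A_6$, and at each of them $C$ is a coordinate axis. So the minimal resolution $Z$ of $Y$ is a K3 surface, and the preimage of $C$ is a configuration $T$ as in Notation~\ref{nota: Z}, with $\Theta_6$ the strict transform of $C$.

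The affine coordinates $x/w^6$, $y/w^{14}$, $z/w^{21}$ are elements of $A$ of degrees $6,14,21$ satisfying $F_t=0$. By Corollary~\ref{cor: basis} they are normalized coordinates on the $c$-model provided by Lemma~\ref{lem: models}(ii). So $\Phi$ sends this point of $M_c$ to $[t]$.

\smallskip
A closed immersion with dense image into the reduced stack $\PP$ is an isomorphism. The remaining assertions hold for every weighted projective space.
\end{proof}

\begin{rmk}
Two results that precede the main theorem in \cite{ALS} now follow from the proof. First, by Corollary~\ref{cor: basis}, the ring $\bigoplus_nH^0(X,n(K_X+D))$ is the hypersurface ring obtained by homogenizing $F_t$, with weights $(1,6,14,21)$ if $c\le\frac7{13}$ and $(1,11,26,39)$ if $c\ge\frac6{11}$; compare \cite[Theorem~1.4]{ALS}. Second, since $\Phi$ is surjective, the affine surface $(F_t=0)$ is log canonical for every $t\ne0$.
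\end{rmk}

\end{document}
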